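\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{ex}[theo]{Example}
\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\pf}[1]{\noindent\textit{#1:} }
\newcommand{\epf}{\hfill$\square$\bigskip}

\begin{document}
\title{On uniformity and semicontinuity in the space of arcs of an analytic space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that Hickel's \L ojasiewicz inequality for the map induced on arcs by an analytic morphism holds globally over a compact set, with a constant that depends only on the contact of the target arc with a subanalytic stratification. We then study the Nash sequences of an analytic space. Only finitely many diagrams of initial exponents occur in them, and each sequence is determined by the orders along the arc of a fixed finite family of functions. An additive formula shows that the sequence of Hilbert--Samuel functions is upper semicontinuous and that, for equidimensional germs, so is every partial sum of the multiplicities. This settles a question of Hickel. Examples show in what sense the statements are optimal.
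\end{abstract}

\section{Introduction}

Let $\K$ be $\mathbb R$ or $\mathbb C$ and let $X$ be a $\K$-analytic space. We write $\A_X$ for the set of analytic germs $\phi:(\K,0)\to X$, and $\A_{(X,K)}$ for those whose origin lies in a subset $K$. The Krull distance is $\D(\phi,\phi')=e^{-\ord(\phi-\phi')}$. Two arcs with different origins are at distance $1$, and the distance to the empty set is also $1$. A morphism $F:X\to Y$ induces $\F:\A_X\to\A_Y$ by composition.

We take up the two themes of M.~Hickel's article [H]. The first is the transfer to arcs of Tougeron's inequality $d(F(x),y)\ge C_y\,d(x,F^{-1}(y))^\alpha$, in which $x$ ranges over a compact set and $\alpha$ does not depend on $y$ (cf.\ [T2]).

\begin{theo}[{Hickel, [H, 1.3]}]\label{old}
Given compact sets $K\subset X$ and $K'\subset Y$, there is $\alpha$ with the following property. For $\varphi\in\A_{(Y,K')}$ and $\phi_0\in\A_{(X,K)}$, there is $C_{(\phi_0,\varphi)}>0$ such that
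$\D(\F(\phi),\varphi)\ge C_{(\phi_0,\varphi)}\D(\phi,\F^{-1}(\varphi))^\alpha$
for all $\phi$ in some neighbourhood of $\phi_0$.
\end{theo}

In the Euclidean setting, a local statement of this kind gives the global one by compactness. Spaces of arcs are in general not even locally compact, so that argument is unavailable. The global inequality is nevertheless true, and we can describe its constant.

Let $\mathcal S$ be a finite partition of $\K^p$ into locally closed, globally subanalytic sets. For $y\in S\in\mathcal S$, put $\rho(y)=\min(1,d(y,\overline S\setminus S))>0$. For an arc $\varphi$ in $\K^p$, let $\kappa(\varphi)\in\mathbb Q_{\ge0}$ be the order of $\rho(\varphi(t))$ as $t\to0^+$. It vanishes when $\varphi([0,\varepsilon))$ lies in one member of $\mathcal S$, for instance when $\varphi$ is constant.

\begin{theo}\label{loj}
Let $F:X\to Y$ be a morphism of $\K$-analytic spaces and $K\subset X$ a compact set. There are an integer $\alpha$ and constants $C_\varphi>0$ such that
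$$\forall\varphi\in\A_Y,\ \forall\phi\in\A_{(X,K)},\qquad
\D(\F(\phi),\varphi)\ge C_\varphi\,\D(\phi,\F^{-1}(\varphi))^\alpha .$$
If $Y$ is a subspace of an open subset of $\K^p$, one can choose $\alpha$ and a partition $\mathcal S$, both independent of $\varphi$, so that this holds with
$$C_\varphi=e^{-\alpha(1+\kappa(\varphi))}.$$
\end{theo}

This is Greenberg's theorem [Gr] with control of both coefficients of the affine bound. The constant must depend on $\varphi$, and it cannot be bounded in terms of the orders along $\varphi$ of finitely many analytic functions on $Y$ (Example~\ref{osgood}). For polynomial equations, bounds depending only on the degrees are known (cf.\ [R, 4.2]), and uniformity in parameters can be drawn from quantifier elimination [P]. Here $F$ is an arbitrary analytic morphism.

\medskip
The second theme is that of Nash sequences, introduced by M.~Lejeune-Jalabert [L-J] for hypersurfaces and by Hickel in general. Let $X$ be defined by functions $f_1,\dots,f_s$ analytic near a closed polydisc $Q\subset\K^n$ (a box if $\K=\mathbb R$). Let $\varphi\in\A_{(\K^n,Q)}$, not necessarily contained in $X$. Blow up $\K\times\K^n$ successively at the origins $O_0,O_1,\dots$ of the graph of $\varphi$ and of its liftings, and let $Z_i$ be the $i$th strict transform of $Z_0=\K\times X$. We denote by
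$$m_{i,\varphi},\qquad H_{i,\varphi},\qquad N_{i,\varphi}\subset\N^{n+1}$$
the multiplicity, the Hilbert--Samuel function and the diagram of initial exponents of $(Z_i,O_i)$ (cf.\ Section~2). They depend only on the $i$-jet of $\varphi$. The $i$-jets with a given origin form an affine space $\K^{ni}$.

Hickel proved that $H_{i,\varphi}$ decreases and is eventually equal to the Hilbert--Samuel function $H_{\infty,\varphi}$ of $Z_0$ at $(t,\varphi(t))$, for small $t\ne0$ [H, 1.6]. He also proved that $(N_{0,\varphi},\dots,N_{i,\varphi})$ is Zariski upper semicontinuous on $\K^{ni}$ for the lexicographic order [H, 1.7]. He asked whether the sequences of multiplicities and of Hilbert--Samuel functions are semicontinuous too, as they are for hypersurfaces [H, 4.14]. Later, Bravo, Encinas and Pascual-Escudero [B-E-P1], [B-E-P2] related the first drop of the multiplicity to Hironaka's order function and to contact loci. Our results concern the entire sequences.

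Let $M_k(x)$ be the higher Jacobian matrix of order $k$ (compare [Du]). Its rows are indexed by the $b\in\N^n$ with $|b|\le k$, its columns by the pairs $(l,b')$ with $|b'|\le k$, and its entry is the coefficient of $z^b$ in $z^{b'}f_l(x+z)$. We count $1$ as its minor of size zero.

\begin{theo}\label{fin}
Let $X$ and $Q$ be as above.
\begin{itemize}
\item[1)] As $\varphi$ runs through $\A_{(\K^n,Q)}$ and $i$ through $\N$, only finitely many diagrams $N_{i,\varphi}$ occur.
\end{itemize}
Let $r$ be their number, and let $c\ge1$ bound the degrees of their vertices.
\begin{itemize}
\item[2)] The whole sequence $(N_{i,\varphi})_{i\ge0}$ is determined by the orders along $\varphi$ of the minors of $M_{c(r+1)}$. The same therefore holds for $(H_{i,\varphi})$ and $(m_{i,\varphi})$.
\item[3)] These sequences change value at most $r-1$ times. They are constant for $i\ge D(\varphi)$, where $D(\varphi)$ is the largest finite order along $\varphi$ of a minor of $M_c$.
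\end{itemize}
\end{theo}

\begin{theo}\label{usc}
Fix $x\in Q$ and $i\ge0$. If $k_0,\dots,k_i\in\N$ satisfy $k_j-k_{j+1}\ge c-1$ for all $j<i$, then
$$\varphi\longmapsto H_{0,\varphi}(k_0)+H_{1,\varphi}(k_1)+\dots+H_{i,\varphi}(k_i)$$
is Zariski upper semicontinuous on the space of $i$-jets at $x$.
\end{theo}

We order sequences of functions as follows: one is larger than another if, at the first index where they differ, its term is at least as large at every $k\in\N$.

\begin{cor}\label{cor}
On the space of $i$-jets at $x$:
\begin{itemize}
\item[1)] the sequence $(H_{0,\varphi},\dots,H_{i,\varphi})$ is Zariski upper semicontinuous;
\item[2)] if $(X,x)$ is equidimensional, so is each sum $m_{0,\varphi}+\dots+m_{j,\varphi}$, $j\le i$. In particular $(m_{0,\varphi},\dots,m_{i,\varphi})$ is upper semicontinuous for the lexicographic order.
\end{itemize}
\end{cor}

The proof also recovers [H, 1.7]. The gap $c-1$ is optimal for every $c\ge2$. The inequalities between partial sums are the only constraint on the specialization of a nonincreasing sequence $(m_1,\dots,m_i)$. Without equidimensionality, even the lexicographic assertion in 2) fails. We do not obtain explicit values for $\alpha$, $c$ or $r$.

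Section~2 collects the tools and Section~3 proves Theorem~\ref{loj}. Section~4 proves the first part of Theorem~\ref{fin}. The remaining assertions follow from a length formula in Section~5. The examples are in Section~6.

\section{Reminders and notation}

We use Tougeron's implicit function theorem [T1] in the following form. Let $u\in\K\{t,z_1,\dots,z_l\}^l$, and let $\delta$ be the order of $\det(\partial u/\partial z)(t,0)$. If $\ord u(t,0)=\sigma>2\delta$, then $u(t,z(t))=0$ for some $z(t)\in\K\{t\}^l$ of order at least $\sigma-\delta$.

``Definable'' means globally subanalytic, with $\mathbb C=\mathbb R^2$ (cf.\ [D-M]). If $\theta$ is definable with values in $(0,1]$ and $\varphi$ is an arc in its domain, then $\theta(\varphi(t))$ is equivalent to a constant times $t^a$ as $t\to0^+$, for some $a\in\mathbb Q_{\ge0}$. We put $\ord\theta(\varphi)=a$. By Miller's theorem [M, 5.2], only finitely many such exponents occur in a definable family of positive functions of one variable. This gives the following form of \L ojasiewicz's inequality with parameters.

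\begin{lem}\label{miller}
Let $\mu:V\times(0,1]\to(0,1]$ be definable and nondecreasing in the second variable. There are $q\in\N$ and a definable $\theta:V\to(0,1]$ such that $\mu(y,\varepsilon)\ge\theta(y)\varepsilon^q$.
\end{lem}

Indeed, take $q$ larger than all the exponents and put $\theta(y)=\inf_\varepsilon\mu(y,\varepsilon)\varepsilon^{-q}$.

\medskip
Let $R=\K[[t,z]]$, $z=(z_1,\dots,z_n)$, with maximal ideal $\m$. For an integer $w\ge1$, the \emph{$w$-order} on the exponents $(a,b)$ of the monomials $t^az^b$ is the lexicographic order on $(wa+|b|,a,b_1,\dots,b_n)$. Unless we say otherwise $w=1$, as in [H]. We write $\nu(g)$ for the least exponent of $g\ne0$, and $N(J)=\nu(J\setminus0)$ for the diagram of an ideal $J$. Its vertices are its minimal elements for the componentwise order. By Dickson's lemma, sets of pairwise incomparable exponents are finite and increasing sequences of diagrams are stationary.

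Let $g_1,\dots,g_p$ have initial exponents $\beta_1,\dots,\beta_p$ and initial coefficients $1$. Put
$$\Gamma_l=(\beta_l+\N^{n+1})\setminus\bigcup_{l'<l}(\beta_{l'}+\N^{n+1}).$$
We need two classical facts (cf.\ [B-M], [Be]).

\emph{Division.} Every $g$ is uniquely $\sum q_lg_l+h$, with $\beta_l+\operatorname{Supp}q_l\subset\Gamma_l$ and $\operatorname{Supp}h$ disjoint from all the $\Gamma_l$. No term of this sum has initial exponent below $\nu(g)$. Division exists over any coefficient ring, and the coefficients of $q_l$ and $h$ are linear combinations of those of $g$.

\emph{Criterion.} Let $\beta_{ll'}$ be the componentwise maximum of $\beta_l$ and $\beta_{l'}$. The S-series of $g_l,g_{l'}$ is the difference of their monomial multiples with initial exponent $\beta_{ll'}$. Suppose that each S-series is a sum $\sum q_jg_j$ whose nonzero terms have initial exponent $>\beta_{ll'}$. Then the $g_l$ are a standard basis of the ideal they generate, that is, its diagram is $\bigcup\Gamma_l$.

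The \emph{distinguished basis} of $J$ has one element for each vertex, equal to the monomial of that vertex plus a series supported outside $N(J)$. For $g$ of order $d$, put $g'=t^{-d}g(t,tz)$. The strict transform of $J$ is the saturation with respect to $t$ of the ideal generated by the $g(t,tz)$, $g\in J$. It is generated by the $g'$, where $g$ runs through the distinguished basis (cf.\ [B-M], [H, \S2]).

The completed local ring of $(Z_i,O_i)$ is $R/J_i$, where
$$J_i=J_{i,\varphi}=\big(f_1(\varphi(t)+t^iz),\dots,f_s(\varphi(t)+t^iz)\big):t^\infty .$$
Thus $J_{i+1}$ is the strict transform of $J_i$. For $i=0$ the saturation is superfluous, because $Z_0$ is a product. We have $N_i=N(J_i)$ and $H_i(k)=\dim_\K R/(J_i+\m^{k+1})$. The coordinates of [H] differ from ours by a substitution $z\mapsto z+\xi(t)$ with $\xi(0)=0$. This adds only larger monomials to each monomial, so the diagram is the same. Finally, for $\gamma\in\N^{n+1}$ we put
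$$H_i[\gamma]=\#\{\gamma'\le\gamma:\ \gamma'\notin N_i\}.$$
This is the colength of the sum of $J_i$ and the ideal of series supported on exponents $>\gamma$. In particular $H_i[(k,0,\dots,0)]=H_i(k)$.

\section{Global fibred \L ojasiewicz inequalities for arcs}

As in [Gr], [T2] and [H], we argue by adjoining a Jacobian minor to the equations. The difference is that Lemma~\ref{miller} lets us pass from a subsystem to the whole system, uniformly in the arc.

\begin{prop}\label{local}
Let $f=(f_1,\dots,f_s)\in\K\{x,y\}^s$, with $x\in\K^n$ and $y\in\K^p$. There are open polydiscs $U,V$ centred at the origins, an integer $\alpha\ge1$ and a definable $\theta:V\to(0,1]$ with the following property. If $\phi\in\A_U$, $\varphi\in\A_V$, $i\in\N^*$ and
$$\ord f(\phi,\varphi)\ge\alpha i+\ord\theta(\varphi),$$
then there is an arc $\phi'$ with $f(\phi',\varphi)=0$ and $\ord(\phi-\phi')\ge i$.
\end{prop}

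\pf{Proof}
If $I=(f)$ is the unit ideal, the hypothesis is never satisfied for small $U,V$. By Noetherian induction we may assume that $I$ is proper and that the proposition holds for every system generating a strictly larger ideal.

Let $l\ge0$ be the largest size of a minor $\Delta\notin I$ of $\partial f/\partial x$, with $\Delta=1$ if $l=0$. After renumbering, $\Delta$ is the Jacobian of $u=(f_1,\dots,f_l)$ with respect to $x_1,\dots,x_l$. Let $U,V,\alpha_0,\theta_0$ be given by the proposition for $(f,\Delta)$. Shrink $U$ and $V$ so that, near $\overline U\times\overline V$, the map $f$ is analytic and every minor of size $l+1$ is an analytic combination of the $f_j$.

Fix $y\in V$. On the manifold $W_y=\{x:u(x,y)=0,\ \Delta(x,y)\ne0\}$, the functions $x_{l+1},\dots,x_n$ are local coordinates. By Cramer's rule, each partial derivative of $f_j|_{W_y}$ is, up to sign, a minor of size $l+1$ divided by $\Delta$. So the ideal generated by the $f_j|_{W_y}$ is stable under differentiation. At each point it is therefore either zero or the unit ideal. Hence $\{f=0\}$ is open in $W_y$, and for $\varepsilon>0$ the set
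$$E_{y,\varepsilon}=\{x\in\overline U:\ u(x,y)=0,\ |\Delta(x,y)|\ge\varepsilon,\ f(x,y)\ne0\}$$
is compact. Apply Lemma~\ref{miller} to the positive function
$\mu(y,\varepsilon)=\inf(\{1\}\cup\{|f(x,y)|:x\in E_{y,\varepsilon}\})$,
obtaining $q$ and $\theta_1$. Evaluating at small $t>0$, we find for all $\phi'\in\A_U$ and $\varphi\in\A_V$:
\begin{equation}\label{dich}
u(\phi',\varphi)=0,\ f(\phi',\varphi)\ne0\ \Longrightarrow\
\ord f(\phi',\varphi)\le q\ord\Delta(\phi',\varphi)+\ord\theta_1(\varphi).
\end{equation}

Put $\alpha=(q+2)\alpha_0$ and $\theta=\theta_0^{q+2}\theta_1$. Let $\phi,\varphi,i$ satisfy the hypothesis, and set
$$\sigma=\ord f(\phi,\varphi),\qquad \delta=\ord\Delta(\phi,\varphi),\qquad \tau=\alpha_0i+\ord\theta_0(\varphi)\ge i.$$
We may assume $\sigma$ finite, and we have $\sigma\ge(q+2)\tau+\ord\theta_1(\varphi)$. If $\delta\ge\tau$, the proposition for $(f,\Delta)$ provides $\phi'$. Otherwise $\sigma>2\delta$, and Tougeron's theorem gives $\phi'$ (equal to $\phi$ if $l=0$) with $u(\phi',\varphi)=0$ and
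$$\ord(\phi-\phi')\ge\sigma-\delta>(q+1)\tau+\ord\theta_1(\varphi).$$
This exceeds both $i$ and $\delta$. Thus $\ord\Delta(\phi',\varphi)=\delta$, while
$$\ord f(\phi',\varphi)\ge\sigma-\delta>q\delta+\ord\theta_1(\varphi).$$
By (\ref{dich}), $f(\phi',\varphi)=0$.
\epf

\pf{Proof of \ref{loj}}
If $\varphi(0)\ne F(\phi(0))$, the left side of the inequality is $1$, so we may ignore such pairs. Covering $K$ by finitely many small compact sets, we may also assume that $Y$ is a subspace of an open subset of $\K^p$.

Near $x_0\in K$, let $g(x)=0$ be a local model of $X$ and let $\widetilde F$ extend $F$. Apply Proposition~\ref{local} at $(x_0,F(x_0))$ to $(g(x),\widetilde F(x)-y)$, and shrink $U$ so that $\widetilde F(U)\subset V$. Finitely many such $U$ cover $K$. Let $\alpha_0$ be the largest of their exponents, and $\theta$ the product of their functions, each extended by $1$ to $\K^p$. If $\D(\phi,\F^{-1}(\varphi))=e^{-j}>0$, the conclusion of the proposition fails for $i=j+1$. Therefore
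\begin{equation}\label{ineq}
\ord(\F(\phi)-\varphi)<\alpha_0(j+1)+\ord\theta(\varphi).
\end{equation}

The function $\theta$ equals $1$ outside a ball. Let $\mathcal S$ be a decomposition of $\K^p$ into definable cells, compatible with this ball, such that $\theta$ is continuous on each cell. Cells are locally closed. For a bounded cell $S$, the set $\{y\in S:\rho(y)\ge\varepsilon\}$ is compact, so $\theta$ has a positive minimum on it (taken to be $1$ if the set is empty). By Lemma~\ref{miller} without parameters, there are $q\in\N$ and $C>0$ with $\theta\ge C\rho^q$ on $\K^p$. Hence $\ord\theta(\varphi)\le q\kappa(\varphi)$, and (\ref{ineq}) gives the theorem with $\alpha=\max(\alpha_0,q)$.
\epf

\section{Finiteness of the diagrams occurring in Nash sequences}

We begin with a uniform Artin--Rees estimate. The step in which a remainder is divided by a coefficient of least order is borrowed from the local flattening of Hironaka, Lejeune-Jalabert and Teissier [H-L-T].

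\begin{lem}\label{AR}
There is an integer $w\ge1$ such that every ideal $J=J_{i,\varphi}$ satisfies
$$J\cap\m^{w(k+1)}\subset\m^kJ\qquad\text{for all }k\in\N.$$
\end{lem}

\pf{Proof}
The ring $\mathcal O(Q)$ of germs of analytic functions along $Q$ is Noetherian [F], hence so is $A=\mathcal O(Q)[\lambda]$. Let $P_l\in A[[z]]$ be the Taylor expansion of $f_l(x+\lambda z)$. A pair $(i,\varphi)$ defines a homomorphism $\psi:A\to\K[[t]]$ by $h\mapsto h\circ\varphi$ and $\lambda\mapsto t^i$. Applying $\psi$ to coefficients, we see that $J_{i,\varphi}$ is the saturation of $(\psi P_1,\dots,\psi P_s)$.

Suppose the lemma is false. For each $m\ge1$, choose such a homomorphism $\psi_m$ whose ideal $I_m$ fails the estimate for $w=m$, and hence for all $w\le m$. Call a \emph{system} the following data:
\begin{itemize}
\item[-] an infinite set $\Lambda\subset\N^*$, a Noetherian $A$-algebra $B$, and homomorphisms $\chi_m:B\to\K[[t]]$ extending $\psi_m$ for $m\in\Lambda$;
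\item[-] series $G_1,\dots,G_p\in B[[z]]$ with $\chi_mG_l\in I_m$ for $m\in\Lambda$;
\item[-] exponents $\beta_l\in\N^n$ such that the coefficient of $z^{\beta_l}$ in $G_l$ is $1$, and every $\chi_m$ maps the coefficients of smaller exponent into $(t)$.
\end{itemize}
There is a system with $B=A$ and $p=0$. By Dickson's lemma we can choose one for which $E=\bigcup(\beta_l+\N^n)$ is maximal under inclusion.

Let $G_l^-$ be the part of $G_l$ with exponents $<\beta_l$, and $\mathfrak b$ the ideal generated by the coefficients of all the $G_l^-$. The $\chi_m$ extend to the $\mathfrak b$-adic completion of $B$, so we may assume $B$ complete. We can then divide by the $G_l$ in $B[[z]]$, with the support conditions defined by the $\beta_l$. Indeed, division by the $G_l-G_l^-$ leaves an error $-\sum q_lG_l^-$ with coefficients in $\mathfrak b$. We divide this error in turn, and the iteration converges coefficientwise.

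Divide in this way all the $P_l$ and all the S-series of the $G_l$, formed with the exponents $\beta_l$. Let $\mathfrak c\subset B$ be the ideal generated by all coefficients of the remainders. Finitely many of these coefficients, say $v_1,\dots,v_e$, generate it.

\smallskip
\emph{First case: $\chi_m(\mathfrak c)\ne0$ for infinitely many $m\in\Lambda$.} Shrinking $\Lambda$ and renumbering, we may assume that $\chi_m(v_1)$ is nonzero and has least order among the $\chi_m(v_j)$, for all $m\in\Lambda$. Then $\chi_m$ extends to $B'=B[v_2/v_1,\dots,v_e/v_1]\subset B[1/v_1]$, still with values in $\K[[t]]$. Let $h$ be a remainder having $v_1$ as a coefficient. Then $h/v_1\in B'[[z]]$ has a coefficient equal to $1$, and $\chi_m(h/v_1)\in I_m$ because $I_m$ is saturated.

The least exponent at which $\chi_m(h/v_1)$ has a unit coefficient is at most the exponent of that coefficient $1$. Shrinking $\Lambda$, we may assume it is a fixed $\beta$. It lies outside $E$, since $h$ is a remainder. Invert the coefficient $v$ of $z^\beta$ in $h/v_1$, and put $G_{p+1}=h/(v_1v)$. This gives a system over $B'[1/v]$ with a larger $E$, a contradiction.

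\smallskip
\emph{Second case: $\chi_m(\mathfrak c)=0$ for infinitely many $m\in\Lambda$.} Fix $w\ge1$ larger than every $|\beta_l|$, and take such an $m\ge w$. For the $w$-order, $\chi_mG_l$ has initial exponent $(0,\beta_l)$. The images under $\chi_m$ of our divisions are divisions in $R$ with remainder zero. So the $\chi_mG_l$ are a standard basis of the ideal $I$ they generate, with diagram $\N\times E$, and $\psi_mP_l\in I\subset I_m$.

The ideal $I$ is saturated. Indeed, if $tg\in I$ and $h$ is the remainder of $g$, then $th\in I$ is supported outside $\N\times E$, so $h=0$. Hence $I=I_m$. Now divide $g\in I_m\cap\m^{w(k+1)}$ by the $\chi_mG_l$. The remainder is zero, and the $l$th quotient has weighted order at least $w(k+1)-|\beta_l|>wk$, so it lies in $\m^k$. Thus $I_m$ satisfies the estimate for $w$, a contradiction.
\epf

\pf{Proof of \ref{fin} 1)}
Let $J=J_{i,\varphi}$ and $d\in\N$. We claim that if $N(J)$ has no vertex with degree in the interval $(d,2w(d+1)]$, then it has no vertex of degree $>d$.

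Let $g_1,\dots,g_p$ be the elements of order $\le d$ in the distinguished basis. By the assumption on the vertices, the remainder of any element of $J$ on division by them lies in
$$J\cap\m^{2w(d+1)}\subset\m^{2d+1}J.$$
By Nakayama's lemma the $g_l$ generate $J$. The remainder of each S-series is therefore a combination of the $g_l$ with coefficients in $\m^{2d+1}$. Since $|\beta_{ll'}|\le2d$, the criterion shows that the $g_l$ are a standard basis. This proves the claim.

List the vertices of $N(J)$ in increasing order. By the claim, their degrees satisfy $d_1\le2w$ and $d_{l+1}\le2w(d_l+1)$. The finite sequences of pairwise incomparable exponents obeying these bounds form a finitely branching tree. It has no infinite branch by Dickson's lemma, so it is finite by K\"onig's lemma.
\epf

From now on $c$ and $r$ are as in Theorem~\ref{fin}. The next lemma is a version of classical results of Bennett, Hironaka and Singh (cf.\ [B], [S], [B-M, 7.3]). We prove it because we need it in our fixed coordinates.

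\begin{lem}\label{near}
We have $H_{j+1}\le H_j$. If $H_{j+1}(c)=H_j(c)$, then $N_{j+1}=N_j$, and $g\mapsto g'$ maps the distinguished basis of $J_j$ onto that of $J_{j+1}$, preserving initial exponents.
\end{lem}

\pf{Proof}
Let $\bar J=J_{j+1}|_{t=0}\subset\K[[z]]$, let $E$ be its diagram, and put $B_k=\K[[z]]/(\bar J+(z)^{k+1})$. Setting $t=1$ in forms of degree $k$ gives a surjection
$$\pi_k:\m^k/(J_j\cap\m^k+\m^{k+1})\longrightarrow B_k.$$
We also have the exact sequence
$$R/(J_{j+1}+\m^k)\stackrel{t}{\longrightarrow}R/(J_{j+1}+\m^{k+1})\longrightarrow B_k\longrightarrow0 .$$
With the convention $H(-1)=0$, it follows that
$$H_{j+1}(k)-H_{j+1}(k-1)\le\dim B_k\le H_j(k)-H_j(k-1).$$
Summing gives the first assertion.

Suppose $H_{j+1}(c)=H_j(c)$. For $k\le c$ both inequalities are then equalities. So $\pi_k$ and multiplication by $t$ are injective, and $N_j$, $N_{j+1}$, $\N\times E$ have the same number of elements of degree $k$.

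Let $b\in E$ have degree $k\le c$. The initial form of an element of $\bar J$ with initial exponent $b$ is killed by $\pi_k$, so $(0,b)\in N_j$. Thus $\N\times E\subset N_j$ in degrees $\le c$.

Let $(a,b)\in N_{j+1}$ have degree $k\le c$. If $a=0$, then $b\in E$. If $a>0$, the initial form of a corresponding element is divisible by $t$, by the definition of the order. Injectivity of $t$ then gives $(a-1,b)\in N_{j+1}$. Thus $N_{j+1}\subset\N\times E$ in degrees $\le c$.

By counting, the three sets agree in degrees $\le c$. Hence $N_j=N_{j+1}$, and all its vertices have the form $(0,\beta)$. An element $g=z^\beta+h$ of the distinguished basis has transform $g'=z^\beta+t^{-|\beta|}h(t,tz)$. The last term involves the same powers of $z$ as $h$, so it is supported outside $N_{j+1}$.
\epf

\section{A length formula and semicontinuity}

We express a sum of Hilbert--Samuel functions as a single colength on $Z_0$. The model is the Hoskin--Deligne formula and Lipman's theory of finitely supported ideals in regular local rings [Li].

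Fix $i\ge0$, integers $k_0\ge\dots\ge k_i\ge0$, and $\gamma\in\N^{n+1}$ with $|\gamma|\le k_i$. For $b\in\N^n$ and $j<i$, put
$$e_i(b)=\#\{a\in\N:(a,b)\le\gamma\},\qquad e_j(b)=e_{j+1}(b)+\max(0,k_j+1-|b|).$$
Note that $e_j(b)=0$ for $|b|>k_j$. Let $\fa_j$ be the set of series $\sum u_b(t)z^b$ with $\ord u_b\ge e_j(b)$ for all $b$. Then $\fa_i$ is the ideal of series supported on exponents $>\gamma$. For $j<i$, define
$$T_j:\m^{k_j+1}\longrightarrow R,\qquad T_jg=t^{-k_j-1}g(t,tz).$$
Inspection of monomials shows that $\fa_j=T_j^{-1}(\fa_{j+1})$, so that $\fa_j$ is an ideal. Every monomial $t^az^b$ outside $\fa_{j+1}$ has $|b|\le k_j$, and is therefore in the image of $T_j$. So $T_j$ induces a linear isomorphism
\begin{equation}\label{iso}
\m^{k_j+1}/\fa_j\simeq R/\fa_{j+1}.
\end{equation}
None of this depends on $\varphi$. We put $L(\varphi)=\dim_\K R/(J_{0,\varphi}+\fa_0)$.

\begin{prop}\label{length}
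For every $\varphi\in\A_{(\K^n,Q)}$,
$$L(\varphi)\ \ge\ H_0(k_0)+\dots+H_{i-1}(k_{i-1})+H_i[\gamma].$$
Equality holds if each $j<i$ satisfies at least one of the following conditions:
\begin{itemize}
\item[a)] $k_j-k_{j+1}\ge c-1$;
\item[b)] $j+1<i$ and $H_j=H_{j+1}$.
\end{itemize}
\end{prop}

\pf{Proof}
Put $L_j=\dim R/(J_j+\fa_j)$, so that $L_0=L(\varphi)$ and $L_i=H_i[\gamma]$. Put $W_j=T_j(J_j\cap\m^{k_j+1})$. By (\ref{iso}),
$$L_j=H_j(k_j)+\dim\frac{\m^{k_j+1}}{\fa_j+J_j\cap\m^{k_j+1}}=H_j(k_j)+\dim\frac{R}{\fa_{j+1}+W_j}.$$
Since $W_j\subset J_{j+1}$, we get $L_j\ge H_j(k_j)+L_{j+1}$, which proves the inequality.

For equality we must show that $J_{j+1}\subset\fa_{j+1}+W_j$. Modulo $\fa_{j+1}$, the ideal $J_{j+1}$ is spanned by the $t^az^bg'$, where $g$ belongs to the distinguished basis of $J_j$. Let $d\le c$ be the order of $g$. If $|b|\le k_j+1-d$, then
$$t^az^bg'=T_j\big(t^{a+k_j+1-d-|b|}z^bg\big)\in W_j.$$
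It remains to prove
$$(*_j)\qquad z^bg'\in\fa_{j+1}\quad\text{whenever }|b|\ge k_j+2-d.$$
We use descending induction on $j$. In case a) we have $|b|>k_{j+1}$, so $z^b\in\fa_{j+1}$. In case b), Lemma~\ref{near} shows that $g'$ belongs to the distinguished basis of $J_{j+1}$ and has order $d$. Since $|b|\ge k_{j+1}+2-d$, the series $z^bg'$ lies in $\m^{k_{j+1}+1}$. Its image under $T_{j+1}$ is a multiple of $z^b(g')'$, which lies in $\fa_{j+2}$ by $(*_{j+1})$. Hence $z^bg'\in T_{j+1}^{-1}(\fa_{j+2})=\fa_{j+1}$.
\epf

The number $L(\varphi)$ can also be computed directly. For $k\ge k_0$, the $\K[[t]]$-module $R/(J_0+\fa_0)$ is presented by the matrix $M_k(\varphi(t))$ placed beside the diagonal matrix with entries $t^{e_0(b)}$, $|b|\le k$. Its length is the least order of a maximal minor of this presentation. Therefore
\begin{equation}\label{minors}
L(\varphi)=\min_\Delta\Big(\ord\Delta(\varphi)+\sum_{b\notin\operatorname{rows}(\Delta)}e_0(b)\Big),
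\end{equation}
where $\Delta$ runs through the minors of $M_k$ of all sizes.

\medskip
\pf{Proof of \ref{fin} 2) and 3)}
By Lemma~\ref{near}, the sequence $H_j$ is nonincreasing, and $N_j$ changes only when $H_j$ does. There are thus at most $r-1$ changes.

Let $\varphi$ and $\psi$ give the same orders to all minors of $M_{c(r+1)}$. Assume by induction that $N_{j,\varphi}=N_{j,\psi}$ for $j<i$. Put $k_i=c$. For $j<i$, put $k_j=k_{j+1}$ if condition b) holds, and $k_j=k_{j+1}+c$ otherwise. This choice involves only $H_0,\dots,H_{i-1}$, so it is the same for both arcs. There are at most $r$ steps of the second kind, so $k_0\le c(r+1)$. By (\ref{minors}), $L(\varphi)=L(\psi)$ for each $\gamma$ with $|\gamma|\le c$. Proposition~\ref{length} gives $H_{i,\varphi}[\gamma]=H_{i,\psi}[\gamma]$ for these $\gamma$. The diagrams $N_{i,\varphi}$ and $N_{i,\psi}$ therefore agree in degrees $\le c$, and so they are equal. This proves 2).

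For 3), take all $k_j=c$ and $\gamma=(c,0,\dots,0)$. For a minor $\Delta$ of $M_c$, let $\omega(\Delta)$ be the sum of $c+1-|b|$ over the rows $b$ that it does not use. The sum in (\ref{minors}) is then $(i+1)\omega(\Delta)$. Apply (\ref{minors}) with $i=0$ to the constant arc at $\varphi(t_0)$, for small $t_0\ne0$; the formula does not require this point to lie in $Q$. We obtain
$$H_\infty(c)=\min\{\omega(\Delta):\Delta(\varphi)\ne0\}.$$
The inequality of Proposition~\ref{length} now gives, for every $i$,
$$\sum_{j=0}^i\big(H_j(c)-H_\infty(c)\big)\le D(\varphi).$$
The terms are nonincreasing integers, and they are nonnegative because $H_j$ is eventually $H_\infty$ by [H, 1.6]. So they vanish for $j\ge D(\varphi)$, and Lemma~\ref{near} concludes the proof.
\epf

\pf{Proof of \ref{usc}}
Represent a jet by the arc $\varphi=x+A_1t+\dots+A_it^i$. Then $L(\varphi)$ is the dimension of the cokernel of the linear map
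$$(R/\fa_0)^s\longrightarrow R/\fa_0,\qquad (q_l)\longmapsto\sum q_l\,f_l(\varphi(t)+z).$$
Its matrix is polynomial in $A_1,\dots,A_i$, so $L$ is Zariski upper semicontinuous for every $\gamma$. Take $\gamma=(k_i,0,\dots,0)$ and apply Proposition~\ref{length} with condition a).
\epf

\pf{Proof of \ref{cor}}
We have just seen that, for $j\le i$ and $k\ge|\gamma|$, the function
\begin{equation}\label{sum}
\varphi\longmapsto\sum_{l<j}H_{l,\varphi}\big(k+(j-l)c\big)+H_{j,\varphi}[\gamma]
\end{equation}
is upper semicontinuous. Let $V\subset\K^{ni}$ be an irreducible subvariety. The diagram $N_j$ is determined by the finitely many $H_j[\gamma]$ with $|\gamma|\le c$. Induction on $j$ therefore gives a dense open set $V^0\subset V$ on which $N_0,\dots,N_i$ are constant. Every function (\ref{sum}) is constant on $V^0$, so this constant is its minimum on $V$. Let $\eta\in V^0$ and $\xi\in V$.

If $H_{l,\xi}=H_{l,\eta}$ for all $l<j$, we obtain
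\begin{equation}\label{gam}
H_{j,\xi}[\gamma]\ge H_{j,\eta}[\gamma]\qquad\text{for all }\gamma,
\end{equation}
and in particular $H_{j,\xi}\ge H_{j,\eta}$ pointwise.

Suppose $(X,x)$ has pure dimension $d$. After complexifying if necessary, $Z_j$ is the closure of an open subset of $\K\times X$. Its germ at $O_j$ is thus empty or of dimension $d+1$, so $H_j(k)=m_jk^{d+1}/(d+1)!+O(k^d)$. Take $\gamma=(k,0,\dots,0)$ in (\ref{sum}) and let $k\to\infty$. This gives $\sum_{l\le j}m_{l,\xi}\ge\sum_{l\le j}m_{l,\eta}$.

Each function $\Phi$ in the statement is therefore constant on $V^0$ and at least as large everywhere on $V$. Apply this to an irreducible component $V$ of the closure of a set $\{\Phi\ge\lambda\}$. That set meets $V^0$, so it contains $V$. Hence it is closed.
\epf

By (\ref{gam}), at the first $j$ with $N_{j,\xi}\ne N_{j,\eta}$, the least exponent in the symmetric difference belongs to $N_{j,\eta}$. This says that $N_{j,\eta}<N_{j,\xi}$ in the order of [H, \S2], and we recover [H, 1.7].

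\section{Examples and optimality}

\begin{ex}\label{osgood}\rm
Take Osgood's map $F(u,v)=(u,uv,uve^v)$ and $K=\{0\}$. It is classical that $F^*$ is injective on $\K\{y_1,y_2,y_3\}$. Given nonzero germs $h_1=y_1,h_2,\dots,h_q$, choose an arc $\phi$ through $0$ with $h_l(\F(\phi))\ne0$ for all $l$. Put $\varphi_k=\F(\phi)+(0,0,t^k)$. A lifting of $\varphi_k$ would be determined by the first two coordinates and would equal $\phi$. So $\F^{-1}(\varphi_k)$ is empty, and any constant in Theorem~\ref{loj} satisfies $C_{\varphi_k}\le e^{-k}$. Yet the orders of the $h_l(\varphi_k)$ are independent of $k$ for large $k$.
\end{ex}

For a hypersurface $f=0$, successive division by powers of $t$ gives
$$m_0+\dots+m_j=\ord_\m f(\varphi(t)+t^jz)$$
(cf.\ the proof of [H, 4.9]). In the next two examples $\varphi_s=(t,st,0)$. After the substitution, $x_1$ has order $1$ and $x_3$ has order $j+1$. The order of $x_2$ is $1$ if $s\ne0$, and $j+1$ if $s=0$.

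\begin{ex}\rm
Let $f=x_2x_3^{m-1}+x_1^{2m}$ with $m\ge2$, so that we may take $c=m$. Then $(m_0,m_1,m_2)$ is $(m,m-1,1)$ for $s\ne0$, and $(m,m,0)$ for $s=0$. Thus neither $m_2$ nor $H_2$ is upper semicontinuous by itself. Moreover $H_0(2m-4)+H_1(m-2)+H_2(0)$ drops by $1$ at $s=0$. So the gap $c-1$ in Theorem~\ref{usc} cannot be replaced by $c-2$.
\end{ex}

\begin{ex}\rm
Let $(\lambda_1,\dots,\lambda_i)$ and $(\mu_1,\dots,\mu_i)$ be nonincreasing sequences in $\N$, with partial sums $\Sigma_\lambda(j)\ge\Sigma_\mu(j)$ for all $j$. Put $a_l=\Sigma_\lambda(l)-l\lambda_l\ge0$ and $a'_l=\Sigma_\mu(l)-l\mu_l\ge0$. By concavity, $\Sigma_\lambda(j)=\min_l(a_l+j\lambda_l)$ for $0\le j\le i$, and likewise for $\mu$. Take $m=2\lambda_1+1$ and
$$f=\sum_{l=1}^i x_1^{m+a_l-\lambda_l}x_3^{\lambda_l}
+x_2^{\lambda_1}\sum_{l=1}^i x_1^{m-\lambda_1+a'_l-\mu_l}x_3^{\mu_l}.$$
For real $s\ge0$ there is no cancellation. So $m_0+\dots+m_j$ equals $m+\Sigma_\mu(j)$ for $s>0$. For $s=0$ it equals
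$$m+\min\big(\Sigma_\lambda(j),\,j\lambda_1+\Sigma_\mu(j)\big)=m+\Sigma_\lambda(j).$$
Along this line of jets, the generic sequence $(m,\mu_1,\dots,\mu_i)$ specializes to $(m,\lambda_1,\dots,\lambda_i)$. Every specialization of $(m_1,\dots,m_i)$ permitted by Corollary~\ref{cor} therefore occurs on a surface in $\K^3$.
\end{ex}

\begin{ex}\rm
Let $X\subset\K^3$ be the reduced union of the plane $x_1=0$ and the curve $x_3=x_2(x_2-x_1^2)=0$. Along the arc $(st,0,0)$, the space $Z_1$ is the union of
$$\{s+z_1=0\}\qquad\text{and}\qquad\{z_3=z_2(z_2-t(s+z_1)^2)=0\}.$$
Hence $(m_0,m_1)=(1,2)$ for $s\ne0$, and $(m_0,m_1)=(1,1)$ for $s=0$. Equidimensionality is therefore needed in Corollary~\ref{cor} 2). The example shows that it is also needed for the multiplicities to be nonincreasing.
\end{ex}

\section*{Bibliography}
{\small\parindent=0pt\parskip=3pt

[B] B.M. Bennett, \textit{On the characteristic functions of a local ring}, Ann. of Math. \textbf{91} (1970), 25--87.

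[Be] T. Becker, \textit{Standard bases and some computations in rings of power series}, J. Symbolic Comput. \textbf{10} (1990), 165--178.

[B-E-P1] A. Bravo, S. Encinas and B. Pascual-Escudero, \textit{Nash multiplicities and resolution invariants}, arXiv:1510.09043.

[B-E-P2] A. Bravo, S. Encinas and B. Pascual-Escudero, \textit{Contact loci and Hironaka's order}, arXiv:1811.12203.

[B-M] E. Bierstone and P.D. Milman, \textit{Uniformization of analytic spaces}, J. Amer. Math. Soc. \textbf{2} (1989), 801--836.

[D-M] L. van den Dries and C. Miller, \textit{Geometric categories and o-minimal structures}, Duke Math. J. \textbf{84} (1996), 497--540.

[Du] D. Duarte, \textit{Computational aspects of the higher Nash blowup of hypersurfaces}, J. Algebra \textbf{477} (2017), 211--230.

[F] J. Frisch, \textit{Points de platitude d'un morphisme d'espaces analytiques complexes}, Invent. Math. \textbf{4} (1967), 118--138.

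[Gr] M. Greenberg, \textit{Rational points in henselian discrete valuation rings}, Publ. Math. I.H.E.S. \textbf{31} (1966), 59--64.

[H] M. Hickel, \textit{Sur quelques aspects de la g\'eom\'etrie de l'espace des arcs trac\'es sur un espace analytique}, Ann. Fac. Sci. Toulouse Math. \textbf{14} (2005), 1--50. Numbering as in arXiv:math/0405453.

[H-L-T] H. Hironaka, M. Lejeune-Jalabert and B. Teissier, \textit{Platificateur local en g\'eom\'etrie analytique et aplatissement local}, Ast\'erisque \textbf{7--8} (1973), 441--463.

[L-J] M. Lejeune-Jalabert, \textit{Courbes trac\'ees sur un germe d'hypersurface}, Amer. J. Math. \textbf{112} (1990), 525--568.

[Li] J. Lipman, \textit{On complete ideals in regular local rings}, in Algebraic Geometry and Commutative Algebra I, Kinokuniya, 1988, 203--231.

[M] C. Miller, \textit{Expansions of the real field with power functions}, Ann. Pure Appl. Logic \textbf{68} (1994), 79--94.

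[P] J. Pas, \textit{Uniform $p$-adic cell decomposition and local zeta functions}, J. Reine Angew. Math. \textbf{399} (1989), 137--172.

[R] G. Rond, \textit{\L ojasiewicz inequality over the ring of power series in two variables}, arXiv:1301.2419.

[S] B. Singh, \textit{Effect of a permissible blowing-up on the local Hilbert functions}, Invent. Math. \textbf{26} (1974), 201--212.

[T1] J.C. Tougeron, \textit{Id\'eaux de fonctions diff\'erentiables}, Ergeb. Math. \textbf{71}, Springer, 1972.

[T2] J.C. Tougeron, \textit{An extension of Whitney's spectral theorem}, Publ. Math. I.H.E.S. \textbf{40} (1971), 139--148.
\par}
\end{document}
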